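\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[top=2cm,bottom=2cm,left=2.3cm,right=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,tikz,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\theoremstyle{remark}
\newtheorem{rmq}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\I}{\mathcal I}
\newcommand{\e}{\varepsilon}

\begin{document}
\title{Speed-up or saturation of reaction-diffusion fronts along a line of fast diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A line of large diffusivity $D$ is known to drive KPP fronts, and ignition fronts in a strip, at a velocity of order $\sqrt D$. We determine exactly when this happens, for monostable, ignition and bistable reactions, in strips and in the half-plane. The velocity always equals $c_\infty\sqrt D$ up to an explicit error independent of $D$, and $c_\infty>0$ if and only if an integral computed from a one-dimensional problem is positive. This criterion fails for many bistable reactions: the population then invades, but its velocity stays bounded however fast the line is. For the cubic reaction in the half-plane we locate the transition and prove that its critical exponent is $3/2$.
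\end{abstract}

\section{Introduction}

Let $d,D,\mu>0$, $0<L\le+\infty$ and $\Omega_L=\R\times(-L,0)$. We are concerned with the velocity of propagation in the system with unknowns $w(t,x)$, $v(t,x,y)$ displayed below:
\begin{equation}\label{sys}
\begin{tikzpicture}[baseline=-1.2cm]
\draw (-6,0) -- (6,0) node[pos=0.5,above] {$\partial_tw-D\partial_{xx}w=\mu(v-w)$} node[pos=0.5,below] {\small $d\partial_yv=w-v$};
\node at (0,-1.2) {$\partial_tv-d\Delta v=f(v)$};
\draw (-6,-2.4) -- (6,-2.4) node[pos=0.5,above] {\small $\partial_yv=0$};
\end{tikzpicture}
\end{equation}
The upper line $y=0$ is the road, on which the density is $u=w/\mu$, and $\Omega_L$ is the field. When $L=+\infty$ the field is a half-plane and all conditions at $y=-L$ are dropped.

The model is due to Berestycki, Roquejoffre and Rossi \cite{BRR}. For a KPP reaction in the half-plane they proved that the velocity along the road satisfies
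\begin{equation}\label{sqrt}
c(D)\sim c_\infty\sqrt D\quad\text{as }D\to+\infty,\qquad c_\infty>0 .
\end{equation}
Their proof rests on the linearisation at $0$, which raises the question whether \eqref{sqrt} holds for other reactions, in particular ignition and bistable ones. This question is the motivation of Dietrich's paper \cite{D1}, where travelling waves are constructed for ignition reactions in a strip. In that setting he then proved \eqref{sqrt} by compactness \cite{D2}, leaving the half-plane open, and Dietrich and Roquejoffre \cite{DR} treated the Cauchy problem. We are not aware of a result on \eqref{sqrt} for bistable reactions.

We answer the question for the three classical types of reaction and for every $L$.

\begin{assumption}\label{asf}
The function $f$ is smooth on $[0,1]$, $f(0)=f(1)=0$, $f'(1)<0$, and $f$ is
\begin{itemize}
\item monostable: $f>0$ on $(0,1)$, in which case we set $\theta=0$; or
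\item of ignition type: $f=0$ on $[0,\theta]$ and $f>0$ on $(\theta,1)$, with $0<\theta<1$; or
\item bistable: $f<0$ on $(0,\theta)$, $f>0$ on $(\theta,1)$, $f'(0)<0<f'(\theta)$ and $\int_0^1f>0$.
\end{itemize}
\end{assumption}
We write $F(s)=\int_0^sf$, $M=\max f'$ and $\Lambda=\max f'-\min f'$. An initial datum is \emph{admissible} if it is continuous, compactly supported and takes values in $[0,1)$. It is \emph{invading} if, in addition, the solution tends to $(1,1)$ locally uniformly. The first statement is a preliminary one: it defines the velocity.

\begin{thm}[The velocity]\label{thspeed}
Invading data exist. There is $c(D)>0$ such that, for every invading datum and locally uniformly in $y$,
\begin{alignat}{2}
\lim_{t\to+\infty}\inf_{|x|\le ct}(w,v)&=(1,1)&\quad&\text{if }0<c<c(D),\label{in}\\
\lim_{t\to+\infty}\sup_{|x|\ge ct}(w,v)&=(0,0)&&\text{if }c>c(D).\label{out}
\end{alignat}
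If $L<+\infty$ and $f$ is not monostable, $c(D)$ is the velocity of a travelling wave connecting $0$ and $1$, which is unique up to translation.
\end{thm}

\begin{thm}[The velocity up to a bounded error]\label{thlaw}
There is $c_\infty\ge0$ such that
$$\big|c(D)-c_\infty\sqrt D\big|\le 2\sqrt{d\Lambda}\qquad\text{for all }D>0 .$$
\end{thm}

To decide whether $c_\infty$ is positive, freeze the road at a level $z\in[0,1]$. Let $V_z$ be the \emph{smallest} non-negative solution of
\begin{equation}\label{robin}
-dV''=f(V)\ \text{ on }(-L,0),\qquad dV'(0)+V(0)=z,\qquad V'(-L)=0,
\end{equation}
and set
$$h(z)=V_z(0),\qquad \I=\int_0^1\big(h(z)-z\big)\,dz .$$
Thus $h(z)-z$ is the flux that an initially empty field ends up sending to the road. The number $\I$ depends on $f$, $d$ and $L$, but not on $D$ or $\mu$. Our main result is the following.

\begin{thm}[Speed-up or saturation]\label{thmain}\
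\begin{enumerate}[i)]
\item If $\I>0$, then $c_\infty>0$. This is the case for all monostable and ignition reactions.
\item If $\I\le0$, then $c(D)\le2\sqrt{dM}$ for all $D>0$ and all $\mu>0$.
\end{enumerate}
\end{thm}

So \eqref{sqrt} is not universal. There is also no intermediate regime, not even at $\I=0$: if the velocity exceeds $2\sqrt{dM}$ for one pair $(D,\mu)$, then it grows like $\sqrt D$ for every $\mu$.

\begin{rmq}
Both cases occur for every shape of bistable reaction. As $L\to0$, $V_z\to z$ uniformly and $h(z)-z=\int_{-L}^0f(V_z)$, so $\I\sim LF(1)>0$. Now fix $L$, replace $f$ by $kf$, and choose $a<1/2$, $m>0$ with $f(s)\le-ms$ on $[0,a]$. Let $r=\sqrt{km/d}$. For large $k$, the function $a\cosh(r(y+L))/\cosh(rL)$, or $ae^{ry}$ if $L=+\infty$, is a supersolution of \eqref{robin} for all $z$. Then $h\le a$ and $\I<0$. In particular, widening the field can destroy the speed-up.
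\end{rmq}

In the half-plane, $\I$ is given by an explicit quadrature (Proposition \ref{formula}). It allows us to describe the transition in the standard example.

\begin{thm}[The transition for the cubic reaction]\label{thcubic}
Let $L=+\infty$ and $f(v)=kv(1-v)(v-\theta)$, with $k>0$ and $0<\theta<1/2$. There is $\theta_*\in(0,1/2)$, depending only on $dk$, such that $c_\infty>0$ if and only if $\theta<\theta_*$. Moreover, for some $C>0$ and all $\theta<\theta_*$ close to $\theta_*$,
$$C^{-1}(\theta_*-\theta)^{3/2}\le c_\infty\le C(\theta_*-\theta)^{3/2}.$$
\end{thm}

\begin{rmq}
At the scale $\sqrt D$ the field loses its horizontal diffusion, and saturation can be seen as pinning for the degenerate limit. Pinning is known for non-local bistable equations since Bates, Fife, Ren and Wang \cite{BFRW}, and the exponent $3/2$ was found for such equations by Anderson, Faye, Scheel and Stauffer \cite{AFSS}. A similar degenerate limit arises for strong shear flows, see Hamel and Zlato\v s \cite{HZ} for ignition reactions and Ding, Zhang and Zhang \cite{DZZ} for bistable ones. Our proofs do not use the limiting system. We leave open whether $c(D)$ converges when $\I\le0$.
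\end{rmq}

The paper is divided as follows.
\begin{itemize}
\item Section \ref{first} proves Theorem \ref{thspeed} and characterises $c(D)$ through supersolutions.
\item Section \ref{change} proves Theorem \ref{thlaw} by averaging these supersolutions.
\item Sections \ref{pos} and \ref{neg} prove the two parts of Theorem \ref{thmain}. The main idea is to compare the road density with its tangent exponentials, which reduces the field to \eqref{robin}.
\item Section \ref{crit} refines these two sections to prove Theorem \ref{thcubic}.
\end{itemize}

\section{First properties}\label{first}

Inequalities between pairs are meant componentwise. We denote by \eqref{sys}$_c$ the system in the variable $x+ct$, that is, with $\partial_t$ replaced by $\partial_t+c\partial_x$. We use the following facts from \cite{BRR}: the Cauchy problem is well posed, ordered sub- and supersolutions remain ordered, and two ordered solutions that touch at some time coincide up to that time. They rest on the scalar maximum principle and Hopf's lemma. They hold equally in strips, in moving frames, with lateral Dirichlet conditions, and for continuous weak sub- and supersolutions. Limits of solutions are taken by means of the standard local estimates.

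\subsection{Steady states}

A \emph{profile} is a solution $q(y)\in[0,1]$ of $-dq''=f(q)$ on $(-L,0)$ with $q'(-L)=0$. The steady states of \eqref{sys} that do not depend on $x$ are the pairs $(q(0),q)$ where $q$ is a profile with $q'(0)=0$. We call them \emph{flat states}. If $f\ge0$ they are concave, hence constant. For $\nu\ge0$, a profile is \emph{$\nu$-stable} if
$$Q_\nu(\eta):=\int_{-L}^0\big(d\eta'^2-f'(q)\eta^2\big)+\nu\eta(0)^2\ge0\qquad\text{for all }\eta\in H^1(-L,0).$$

\begin{lem}\label{stable}
If $q$ is $\nu$-stable and not constant, then $q'$ has no zero in $(-L,0]$.
\end{lem}
\begin{proof}
The function $q'$ solves the linearised equation, so its zeros are simple. Suppose $q'(y_2)=0$ with $y_2\in(-L,0]$. Let $y_1$ be the preceding zero, or $-\infty$ if there is none. In the latter case $q'\in L^1\cap L^\infty(-\infty,y_2)$, so $q'\in H^2(-\infty,y_2)$ by the equation. Hence $\eta=q'\mathbf 1_{(y_1,y_2)}$ is in $H^1$ and $Q_\nu(\eta)=0$. As a minimiser of $Q_\nu$, it is $\mathcal C^1$ and satisfies $d\eta'(0)+\nu\eta(0)=0$. Whether $y_2<0$ or $y_2=0$, this gives $q''(y_2)=0$, a contradiction.
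\end{proof}

\begin{lem}\label{limit}
Let $Z=(w,v)$ be a non-stationary solution of \eqref{sys} with values in $[0,1]$, non-decreasing in $t$ and converging to a flat state $q$. Then either $q\equiv1$, or $f$ is of ignition type and $q\le\theta$.
\end{lem}
\begin{proof}
Since $q\not\equiv0$, only the bistable case needs an argument. For $t>0$ the pair $(P_0,P_1)=q-Z(t)$ is positive. As $\partial_tZ\ge0$,
$$-\tfrac D\mu P_0''+P_0-P_1\ge0,\qquad -d\Delta P_1\ge aP_1,\qquad d\partial_yP_1=P_0-P_1\ \text{ on }y=0,$$
where $a=(f(q)-f(v))/(q-v)$. Let $\eta\in\mathcal C^1_c(\overline{\Omega_L})$. Multiply the two inequalities by $\eta(x,0)^2/P_0$ and $\eta^2/P_1$, integrate, and use $\nabla P\cdot\nabla(\eta^2/P)\le|\nabla\eta|^2$:
$$\int_{\Omega_L}\big(d|\nabla\eta|^2-a\eta^2\big)+\frac D\mu\int_{y=0}(\partial_x\eta)^2\ge\int_{y=0}\eta^2\Big(\frac{P_0}{P_1}+\frac{P_1}{P_0}-2\Big)\ge0 .$$
Let $t\to+\infty$, then take $\eta=\eta_1(x/R)\eta_2(y)$ with $R\to+\infty$. We find that $q$ is $0$-stable. By Lemma \ref{stable} it is a constant, and then $f'(q)\le0$. Hence $q\equiv1$.
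\end{proof}

\begin{lem}\label{invading}
An admissible stationary subsolution $\varphi$ of \eqref{sys} that exceeds $\theta$ somewhere in the field is invading. Such subsolutions exist.
\end{lem}
\begin{proof}
The solution $Z$ starting from $\varphi$ increases to a steady state $S$, and $Z(2)>Z(1)\ge\varphi$. So $S\ge\varphi(\cdot+r)$ implies $S>\varphi(\cdot+r)$, and the set of such $r$ is open and closed. It is therefore $\R$, and $S\ge S(\cdot+r)$ for all $r$. Thus $S$ is flat, and Lemma \ref{limit} gives $S\equiv1$.

For the existence, extend $f$ by $0$ and minimise
$$\int_{\Omega_L}\Big(\frac d2|\nabla v|^2-F(v)\Big)+\int_{y=0}\Big(\frac D{2\mu}w'^2+\frac12(w-v)^2\Big)$$
among $H^1$ pairs supported in $\{|x|\le R,\ y\ge-R\}$. For large $R$ the minimum is negative because $F(1)>0$. By truncation there is a minimiser with values in $[0,1]$. It exceeds $\theta$ somewhere in the field, it is less than $1$ by the strong maximum principle, and it is a subsolution in $\Omega_L$.
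\end{proof}

\begin{lem}\label{entire}
Let $c>0$ and $\lambda=c/\max(d,D)$. Let $A\not\equiv0$ solve \eqref{sys}$_c$ for $t\in\R$, with values in $[0,1]$. Suppose that $A$ is non-decreasing in $t$ and $x$, and that $A\le e^{\lambda x}$ for $t\le0$. Then $A(t,x+ct,y)\to1$ as $t\to+\infty$.
\end{lem}
\begin{proof}
The pair $B=A(t,x+ct,y)$ solves \eqref{sys}, and $B(t+s,x)\ge B(t,x+cs)\ge B(t,x)$ for $s\ge0$. So $B$ increases to a flat state $q\not\equiv0$. It is not stationary, since $B(0)$ vanishes at $x=-\infty$. If $q\not\equiv1$, Lemma \ref{limit} shows that $A$ solves the system with $f=0$. But $A(-\tau)\le e^{\lambda x/2}$ for all $\tau>0$, and $e^{\lambda x/2-c\lambda t/4}$ is a supersolution of that system. Letting $\tau\to+\infty$ gives $A\equiv0$, which is excluded.
\end{proof}

\subsection{Upper and lower fronts}

\begin{defi}
Let $\Phi=(W(x),\Psi(x,y))$ take values in $[0,1]$ and be non-decreasing in $x$. Let $c>0$.
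\begin{itemize}
\item $\Phi$ is an \emph{upper front} of velocity $c$ if it is a $\mathcal C^2$ supersolution of \eqref{sys}$_c$ with bounded derivatives up to order two, which tends to $0$ as $x\to-\infty$ and to $1$ as $x\to+\infty$, locally uniformly in $y$.
\item $\Phi$ is a \emph{lower front} of velocity $c$ if it is a subsolution of \eqref{sys}$_c$ that lies above an invading datum, satisfies $\sup\Phi<1$, and is supported in $\{x\ge-k,\ y\ge-k\}$ for some $k$.
\end{itemize}
\end{defi}

\begin{lem}\label{barriers}
An upper front of velocity $c'$ implies \eqref{out} for $c>c'$. A lower front of velocity $c'$ implies \eqref{in} for $c<c'$.
\end{lem}
\begin{proof}
By symmetry we only consider $x\le0$. An admissible datum lies below a translate of any upper front, which proves the first claim.

Let $\Phi\ge\varphi$ be a lower front, with $\varphi$ invading. Enlarge $k$ so that $\varphi$ is supported in $|x|\le k$. An invading solution $Z$ is above $\sup\Phi$ on $\{x=0,\ y\ge-k\}$ after some time $t_0$. By comparison on $x<0$, we have $Z(t,x,y)\ge\Phi(x+c'(t-t_0)-k,y)$ there. Hence $Z(t)\ge\varphi(\cdot-x_0)$ whenever $k-c'(t-t_0)\le x_0\le-k$. So $Z(t+\tau,x_0,y)$ is close to $1$ for large $\tau$, uniformly in such $t$ and $x_0$. This gives \eqref{in}.
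\end{proof}

Suppose that $f$ is not monostable, and let $c_0>0$ be the velocity of the one-dimensional wave of $\partial_tv-d\partial_{xx}v=f(v)$. We need two classical facts.
\begin{enumerate}[(a)]
\item The solution of this equation with datum $\min(1,e^{\lambda x})$, $\lambda>0$, tends to $0$ along $x=-ct$ for every $c>c_0$ \cite{FM,R97}.
\item For $0<c'<c_0$ and $\alpha<1$ close to $1$, the solution of $dU''+c'U'+f(U)=0$, $U(0)=\alpha$, $U'(0)=0$ decreases until it vanishes at a finite $r_0$ \cite[Section 4]{AW}. We extend $U$ by $\alpha$ on the left of $0$ and by $0$ on the right of $r_0$.
\end{enumerate}

The next proof is a continuous-time form of Weinberger's recursion \cite{W}, followed by a passage to the limit along a level set in the spirit of Rossi \cite{Ro}.

\begin{prop}\label{alt}
Let $c>0$, with $c\ne c_0$ if $L=+\infty$ and $f$ is not monostable. Then there is an upper front or a lower front of velocity $c$.
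\end{prop}
\begin{proof}
Suppose first that $L=+\infty$, $f$ is not monostable and $c<c_0$. Take $c'\in(c,c_0)$ and $R=d/(c'-c)$. Let $r$ be the distance to the half-line $\{x\ge0,\ y=-R-r_0-1\}$. Then $(0,U(r-R))$ is a subsolution of \eqref{sys}$_c$, because $\Delta r\le1/R$ where $r\ge R$. It lies above its radial analogue, which is invading by Lemma \ref{invading}. So it is a lower front. From now on we exclude this case.

\emph{Step 1: a forced problem.} Fix $\sigma\in(\theta,1)$ and a smooth $b\ge0$ that vanishes on $[\sigma,1]$, with $f+b>0$ on $[0,1)$. Let $\chi$ be smooth and non-decreasing, with $\chi=0$ on $\R_-$ and $\chi=1$ on $[1,+\infty)$. Let $Z=(w,v)$ solve \eqref{sys}$_c$ with zero initial datum and with the reaction
$$f(v)+\chi(x)\chi(y+R)b(v).$$
It is non-decreasing in $t$ and $x$, and converges to a smooth stationary supersolution $Z_\infty$ of \eqref{sys}$_c$. Call $q^\pm$ the limits of $Z_\infty$ as $x\to\pm\infty$. Then $q^-$ is a flat state.

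We choose $R$ so that $q^+\equiv1$. If $L<+\infty$, take $R=L+1$. Then $q^+$ is concave with zero derivative at both ends, so $q^+\equiv1$. If $L=+\infty$, the same concavity argument shows that $q^+\to1$ locally uniformly as $R\to+\infty$. For large $R$, $q^+$ is thus a supersolution of \eqref{sys} above an invading datum, so $q^+\equiv1$.

\emph{Step 2: the case $Z_\infty\equiv1$.} Let $Z^k$ solve the forced problem in $\Omega_L\cap\{x>-k,\ y>-k\}$, with zero data on the new boundaries, and extend it by $0$. It is non-decreasing in $t$ and $x$, it is at most $1-e^{-Ct}$, and $Z^k\to Z$ locally uniformly. Choose $T$ and then $k$ so large that $Z^k(T)$ is above an invading datum, and above $\sigma$ on $\{x=0,\ y\ge-R\}$. The forcing then vanishes identically at time $T$. Since $\partial_tZ^k\ge0$, $Z^k(T)$ is a lower front.

\emph{Step 3: the case $q^-\not\equiv1$.} We show that $q^-\equiv0$, so that $Z_\infty$ is an upper front. This is clear if $f$ is monostable. Otherwise set
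$$X(t)=\sup\{x\le0\ :\ \sup_yv(t,x,y)\le\theta/2\}.$$
This function is non-increasing, and it is finite because $Z\le e^{x+Ct}$. The reaction is non-positive for $x<X(t)$ up to time $t$. Hence, with $\lambda=c/\max(d,D)$,
\begin{equation}\label{tail}
Z(\tau,x,y)\le e^{\lambda(x-X(t))}\qquad\text{for }0\le\tau\le t .
\end{equation}
It suffices to prove that $X$ is bounded. If it is not, pick $y_n$ with $v(n,X(n),y_n)\ge\theta/4$ for large $n$, and extract a subsequence.

If $y_n$ is bounded, $Z(n+t,X(n)+x,y)$ converges to some $A$ as in Lemma \ref{entire}. This contradicts $A\le q^-$. If $y_n\to-\infty$, then $v(n+t,X(n)+x+ct,y_n+y)$ converges to a solution of $\partial_tv-d\Delta v=f(v)$ in the plane. It is at most $\min(1,e^{\lambda(x+ct)})$ for $t\le0$, and at least $\theta/4$ at the origin of space-time. Since $c>c_0$, this contradicts (a).
\end{proof}

\subsection{Proof of Theorem \ref{thspeed}}

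For large $C$, $\min(1,e^{x+Ct})$ is a supersolution of \eqref{sys}. By Lemma \ref{barriers} there is no lower front of velocity $c>C$, so upper fronts exist. Define
\begin{equation}\label{minmax}
c(D)=\inf\{c>0\ :\ \text{there is an upper front of velocity }c\}.
\end{equation}
An upper front remains one for all larger velocities. Lemma \ref{barriers} and Proposition \ref{alt} give \eqref{in} and \eqref{out}. The solution with an invading datum $\varphi$ is above $\varphi(\cdot+1)$ at some time $T$, hence above $\varphi(\cdot+n)$ at time $nT$. So $c(D)\ge1/T>0$.

Now let $L<+\infty$ and let $f$ not be monostable. Take $c<c(D)<c'$, and denote by $Z,X$ and $Z',X'$ the corresponding objects in the previous proof. There is no upper front of velocity $c$, so $X\to-\infty$. There is no lower front of velocity $c'$, so $X'$ is bounded. By comparison $Z(t,x)\le Z'(t,x+(c'-c)t)$, whence $X(t)\ge-C-(c'-c)t$. There are thus arbitrarily large $n$ with $X(n)-X(n+1)\le2(c'-c)$.

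Let $c,c'\to c(D)$, choosing such $n$ with $n\to+\infty$ and $X(n)\to-\infty$. By \eqref{tail}, a limit $A$ of $Z(n+t,X(n)+x,y)$ satisfies the hypotheses of Lemma \ref{entire}. The maximum of its field component on $x=0$ equals $\theta/2$ at both $t=0$ and $t=1$. So $A(\cdot+1)\ge A$ touch, and $A$ is stationary. By Lemma \ref{entire} it is a travelling wave connecting $0$ and $1$. Uniqueness of the velocity and of the wave follows from the sliding argument of \cite[Section 2.1]{D1}, which for waves with values in $[0,1]$ only uses that $f'\le0$ near $0$ and $1$. \qed

\section{From one diffusivity to another}\label{change}

Replace $x$ by $x\sqrt D$, and set $\e=d/D$ and $\gamma(\e)=c(D)/\sqrt D$. By \eqref{minmax}, $\gamma(\e)$ is the infimum of the $\gamma$ for which there is an upper front of
\begin{equation}\label{resc}
-W''+\gamma W'\ge\mu(\Psi(\cdot,0)-W),\qquad-\e\partial_{xx}\Psi-d\partial_{yy}\Psi+\gamma\partial_x\Psi\ge f(\Psi),
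\end{equation}
with unchanged boundary conditions.

\begin{prop}\label{holder}
For all $\e,\e'>0$, we have $|\gamma(\e')-\gamma(\e)|\le2\sqrt{\Lambda|\e'-\e|}$.
\end{prop}
\begin{proof}
Let $(W,\Psi)$ be an upper front of \eqref{resc} and let $\delta\ne0$ have the sign of $\e'-\e$. For any function of $x$ write
$$\widetilde\Psi(x)=\int_0^{+\infty}\Psi(x+\delta s)e^{-s}ds .$$
The pair $(\widetilde W,\widetilde\Psi)$ has the same monotonicity and the same limits as $(W,\Psi)$, and satisfies the same linear inequalities. An integration by parts gives
\begin{equation}\label{av}
\delta\partial_x\widetilde\Psi=\widetilde\Psi-\Psi,\qquad\delta\partial_{xx}\widetilde\Psi=\partial_x\widetilde\Psi-\partial_x\Psi\le\partial_x\widetilde\Psi .
\end{equation}
Let $\ell=\min f'$ if $\delta>0$ and $\ell=\max f'$ if $\delta<0$. By monotonicity of $\Psi$, in both cases
$$f(\Psi(x+\delta s))\ge f(\Psi(x))+\ell\big(\Psi(x+\delta s)-\Psi(x)\big).$$
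Averaging in $s$,
$$\widetilde{f(\Psi)}\ge f(\Psi)+\ell(\widetilde\Psi-\Psi)\ge f(\widetilde\Psi)-\Lambda|\widetilde\Psi-\Psi| .$$
Together with \eqref{av}, this yields
$$-\e'\partial_{xx}\widetilde\Psi-d\partial_{yy}\widetilde\Psi+\Big(\gamma+\frac{|\e'-\e|}{|\delta|}+\Lambda|\delta|\Big)\partial_x\widetilde\Psi\ge f(\widetilde\Psi).$$
The inequality on the road persists when $\gamma$ increases. Choosing $|\delta|=\sqrt{|\e'-\e|/\Lambda}$ gives $\gamma(\e')\le\gamma(\e)+2\sqrt{\Lambda|\e'-\e|}$. The roles of $\e$ and $\e'$ are symmetric.
\end{proof}

Hence $\gamma(\e')$ has a limit $c_\infty\ge0$ as $\e'\to0$, and $|\gamma(\e)-c_\infty|\le2\sqrt{\Lambda d/D}$. This is Theorem \ref{thlaw}.

\begin{rmq}
The constant $2$ is optimal. For KPP reactions in the half-plane, $c(D)=2\sqrt{df'(0)}$ for all $D\le2d$ \cite{BRR}, and $\Lambda$ can be arbitrarily close to $f'(0)$.
\end{rmq}

\section{The case $\I>0$}\label{pos}

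\subsection{The field under a frozen road}

Let $v^z(t,y)$ be the solution with zero initial datum of
\begin{equation}\label{oned}
\partial_tv-d\partial_{yy}v=f(v),\qquad d\partial_yv+v=z\ \text{ on }y=0,\qquad\partial_yv=0\ \text{ on }y=-L.
\end{equation}
It increases in time to $V_z$, which lies below every non-negative supersolution of \eqref{robin}. In particular $V_z$ and $h(z)$ are non-decreasing in $z$ and take values in $[0,1]$.

If a non-stationary solution $v$ of \eqref{oned} increases to a profile $q$, then $q$ is $1$-stable. Indeed, it suffices to multiply the inequality satisfied by $P=q-v(t)>0$ by $\eta^2/P$, as in Lemma \ref{limit}. So Lemma \ref{stable} applies to $V_z$ for $z>0$.

\begin{lem}\label{sign}
If $f\ge0$, then $\I>0$. If $\I\le0$, then $\int_0^z(h(s)-s)ds<0$ for all $z\in(0,1)$.
\end{lem}
\begin{proof}
Let $g(z)=h(z)-z=-dV_z'(0)$. If $f(V_z)\ge0$, then $V_z$ is concave, hence non-increasing, so $g(z)\ge0$. Equality then forces $V_z\equiv z$, which is impossible for $z\in(\theta,1)$. This proves the first claim.

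Let $f$ be bistable and suppose $g(z_1)\ge0$ for some $z_1\in(0,1)$. By Lemma \ref{stable}, either $V_{z_1}\equiv z_1=\theta$, or $V_{z_1}'<0$ on $(-L,0]$. In the second case $V_{z_1}>z_1$, and $z_1>\theta$ since otherwise the constant $z_1$ would be a supersolution. In both cases $z_1\ge\theta$ and $V_z\ge\theta$ for $z\ge z_1$, so $g>0$ on $(z_1,1)$. Hence the primitive of $g$ is first strictly decreasing and then, possibly, strictly increasing. Its values at $0$ and $1$ are $0$ and $\I$.
\end{proof}

\subsection{A lower bound for $c_\infty$}

\begin{prop}\label{lower}
For every $T>0$,
$$\int_0^1v^z(T,0)\,dz-\frac12\le\Big(T+\frac1\mu\Big)\,c_\infty\big(2c_\infty+\sqrt{2\mu}\big).$$
\end{prop}
\begin{proof}
Fix $\gamma>c_\infty$ and set $r=\gamma(2\gamma+\sqrt{2\mu})$. For large $D$ there is an upper front $(W,\Psi)$ of velocity $c=\gamma\sqrt D$, in the original variables. Let $m=\sup W'$. Note that $W'(\pm\infty)=0$, as $W''$ is bounded. Multiplying $DW''\le cW'+\mu$ by $W'$ and integrating from $-\infty$ gives $Dm^2\le2cm+2\mu$. Hence $cm\le r$, and $m\to0$ as $D\to+\infty$.

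For $s\in(0,1)$ let $x_s$ be the first point where $W=s$. Multiply the inequality on the road by $W'$ and integrate over $\R$:
\begin{equation}\label{work}
\int_0^1\Psi(x_s,0)\,ds-\frac12=\int_\R(\Psi(\cdot,0)-W)W'\le\frac c\mu\int_\R W'^2\le\frac r\mu .
\end{equation}
Fix $R>0$ and $0<z<s-rT$. On $\{|x|<R,\ 0<t<T\}$, the function $\Psi(x_s+x+c(t-T),y)$ is a non-negative supersolution of the field equation. Its Robin datum is at least $s-m(R+cT)$, which exceeds $z$ for large $D$. So it lies above the solution with Robin datum $z$ and zero initial and lateral data. The latter does not depend on $D$ and tends to $v^z$ as $R\to+\infty$. Therefore
$$\liminf_{D\to+\infty}\Psi(x_s,0)\ge v^{s-rT}(T,0)\qquad\text{for }s>rT .$$
By Fatou's lemma and \eqref{work}, $\int_0^1v^z(T,0)dz-rT-1/2\le r/\mu$. Let $\gamma\to c_\infty$.
\end{proof}

If $c_\infty=0$, letting $T\to+\infty$ gives $\I\le0$. With Lemma \ref{sign}, this proves Theorem \ref{thmain} i).

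\section{The case $\I\le0$}\label{neg}

Throughout this section
$$\kappa=\sqrt{M/d},\qquad c\ge2\sqrt{dM},\qquad\xi=x+ct .$$
Suppose the road density is bounded by a function $W(\xi)$. The curve $z+\eta e^{\kappa\xi}$ tangent to $W$ at a given point has $z=W-W'/\kappa$. We will see that the flux towards the road at that point is controlled by $h(z)-z$, with no error term. This is what makes the bound valid for all $D$, and in the critical case $\I=0$.

\subsection{A barrier on the road}

In view of Section \ref{crit}, we replace $h$ by a more general function.

\begin{lem}\label{road}
Let $H:[0,1]\to[0,1]$ be non-decreasing, $g(z)=H(z)-z$ and $G(z)=\int_0^zg$. Assume $G<0$ on $(0,1)$. Then there is $W\in\mathcal C^{1,1}_{loc}((-\infty,0])$ with $W(-\infty)=0$ and $W(0)>1$, such that $z(\xi):=W(\xi)-W'(\xi)/\kappa$ increases from $0$ to $1$ and
\begin{equation}\label{ode}
-DW''+cW'\ge\mu g(z)\quad\text{a.e.}
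\end{equation}
Moreover $W'>0$ and
\begin{equation}\label{slope}
-2\mu G(z)\le DW'^2\le2\mu+2c\sqrt{2\mu/D}.
\end{equation}
\end{lem}
\begin{proof}
Set $p_0=\sqrt{-2\mu G/D}$. If $g(z)>0$, then
$$0\ge G(H(z))\ge G(z)+\int_z^{H(z)}(H(z)-s)\,ds=G(z)+\tfrac12g(z)^2 .$$
Hence $p_0\ge\sqrt{\mu/D}\,g$ everywhere. Define $\kappa'\in(0,\kappa)$ by $1/\kappa'=1/\kappa+\sqrt{D/\mu}$, and set
$$p_1(z)=\Big(p_0(z)^2+\frac{2c}D\int_0^zp_0\Big)^{1/2},\qquad p(z)=\max_{0\le s\le z}\big(p_1(s)-\kappa'(z-s)\big).$$
The function $p\ge p_0$ is continuous, vanishes at $0$, and is positive and locally Lipschitz on $(0,1]$. It satisfies $p'\ge-\kappa'$. Almost everywhere, either $(p,p')=(p_1,p_1')$ or $p'=-\kappa'$. The formula
$$\xi(z)=-\int_z^1\frac{1+p'/\kappa}{p}=-\int_z^1\frac1p+\frac1\kappa\ln\frac{p(z)}{p(1)}$$
defines an increasing, locally bi-Lipschitz map from $(0,1]$ onto $(-\infty,0]$. Let $z(\xi)$ be its inverse and $W=z+p(z)/\kappa$. Then
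$$W'=p(z),\qquad W''=\frac{pp'}{1+p'/\kappa}\le pp' .$$
Where $(p,p')=(p_1,p_1')$ we get
$$-DW''+cW'\ge-Dp_1p_1'+cp_1=\mu g-cp_0+cp_1\ge\mu g .$$
Where $p'=-\kappa'$ we get $-DW''=\sqrt{\mu D}\,p\ge\mu g$. This proves \eqref{ode}. Finally, \eqref{slope} follows from $p_0\le p\le\max p_1$ and $|G|\le1$.
\end{proof}

\subsection{The response of the field}

Fix $x_1>0$ with $(W(0)-1)e^{\kappa x_1}\ge1$. Let $v(t,x,y)\in[0,1]$ solve the field equation, with the Neumann condition on $y=-L$ and $d\partial_yv+v=\omega(t,x)\in[0,1]$ on $y=0$. We call $v$ \emph{controlled} if $v(0)$ is supported in $x\ge x_1$ and $\omega(t,x)\le W(\xi)$ for $\xi\le0$.

\begin{lem}\label{tangent}
A controlled $v$ satisfies $v(t,x,y)\le V_{z(\xi)}(y)+W'(\xi)/\kappa$ for $\xi\le0$.
\end{lem}
\begin{proof}
Fix $\xi_0\le0$, and set $z_0=z(\xi_0)$ and $E(\xi)=\kappa^{-1}W'(\xi_0)e^{\kappa(\xi-\xi_0)}$. The derivative of $(W-z_0)e^{-\kappa\xi}$ is $\kappa(z_0-z(\xi))e^{-\kappa\xi}$, so this function is maximal at $\xi_0$. That is, $W\le z_0+E$ on $\xi\le0$. In particular $z_0+E>1$ for $\xi\ge0$, and $E(0)\ge W(0)-1$. Thus $\omega-z_0\le E$ everywhere and $v(0,x,y)\le E(x)$.

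The difference $e=v-V_{z_0}$ solves $\partial_te-d\Delta e=ae$ with a bounded $a\le M$, and $d\partial_ye+e=\omega-z_0$ on $y=0$. On the other hand
$$(\partial_t-d\Delta)E=(c\kappa-d\kappa^2)E\ge ME .$$
So $e\le E$ by the maximum principle. It remains to evaluate at $\xi=\xi_0$.
\end{proof}

\begin{lem}\label{close}
If every controlled $v$ satisfies $v(t,x,0)\le H(z(\xi))+W'(\xi)/\kappa$ for $\xi\le0$, then $c(D)\le c$.
\end{lem}
\begin{proof}
Take an invading datum $(w_0,v_0)$ supported in $x\ge x_1$. Set $w^0=0$. Let $v^n$ solve the field problem with datum $v_0$ and $\omega=w^{n-1}$. Let $w^n$ solve the road equation with datum $w_0$ and source $v^n$. These sequences increase to the solution $(w,v)$ of \eqref{sys}.

Suppose $w^{n-1}\le W(\xi)$ for $\xi\le0$. Then $v^n$ is controlled. Since $W'/\kappa=W-z$, the hypothesis and \eqref{ode} give, for $\xi<0$,
$$(\partial_t-D\partial_{xx}+\mu)w^n\le\mu g(z)+\mu W\le(\partial_t-D\partial_{xx}+\mu)W .$$
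In this region $w^n$ vanishes initially, and $w^n\le1<W$ on $\xi=0$. So $w^n\le W$. By induction $w\le W(x+ct)$ for $x+ct\le0$, and \eqref{in} forces $c(D)\le c$.
\end{proof}

If $\I\le0$, Lemma \ref{sign} allows the choice $H=h$. The hypothesis of Lemma \ref{close} is then Lemma \ref{tangent} at $y=0$. Taking $c=2\sqrt{dM}$ completes the proof of Theorem \ref{thmain}.

\section{The case $\I\simeq0$}\label{crit}

\subsection{The criterion in the half-plane}

Let $L=+\infty$ and let $f$ be bistable. Call $\beta$ the zero of $F$ in $(\theta,1)$, and set
$$\zeta_-(a)=a+\sqrt{-2dF(a)}\ \text{ on }[0,\beta],\qquad\zeta_+(b)=b-\sqrt{2d(F(1)-F(b))}\ \text{ on }[0,1].$$

\begin{prop}\label{formula}
We have $\displaystyle\I=\frac12-\int_0^1\zeta$, where
$$\zeta(a)=\min\Big\{1,\ \max\Big(\max_{[0,\min(a,\beta)]}\zeta_-,\ \zeta_+(a)\Big)\Big\}.$$
\end{prop}
\begin{proof}
Along a profile, $dq'^2/2+F(q)$ is constant. Since $F$ has a strict minimum at $\theta$, a monotone profile other than the constant $\theta$ tends to $0$ or $1$ at $-\infty$. In the first case we denote it by $\Gamma_a$, where $a=q(0)\le\beta$, and its Robin datum is $\zeta_-(a)$. In the second case we denote it by $\Gamma^+_b$, where $b=q(0)$, and its Robin datum is $\zeta_+(b)$. The constant $\theta$ is not $1$-stable on a half-line. So by Lemma \ref{stable} every $1$-stable profile is of one of these two forms.

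Let $z_\dagger=\max\zeta_-\ge\beta$. For $z\le z_\dagger$, minimality shows that $h(z)$ is the smallest root of $\zeta_-=z$. For $z_\dagger<z<1$, we have $h(z)>z$, and $h(z)$ is the root of $\zeta_+=z$ in $[\theta,1]$, where $\zeta_+'\ge1$. It follows that $\zeta(a)$ is the measure of $\{z\in[0,1]:h(z)\le a\}$. Hence $\int_0^1h=1-\int_0^1\zeta$.
\end{proof}

From now on $f(v)=kv(1-v)(v-\theta)$ for $v\in\R$. Then
$$\zeta_-(a)=a+\sqrt{dk/2}\;a\sqrt{(\beta-a)(\beta'-a)},$$
where $\beta<1<\beta'$ are the roots of $a^2-\frac43(1+\theta)a+2\theta$. The last square root is decreasing and concave, so $\zeta_-''<0$ on $[0,\beta)$. Thus $\zeta_-$ reaches $z_\dagger$ at a single point $a_\dagger\in(0,\beta)$.

The quantities $\beta$ and $\zeta_\pm$ increase with $\theta$, so $\I$ is continuous and non-increasing in $\theta$. Let $0<a<1$. As $\theta\to0$, $\zeta(a)\to\max(0,\zeta_+(a))<a$. As $\theta\to1/2$, $\beta\to1$ and $\liminf\zeta(a)>a$. So $\I$ changes sign. Let $\theta_*\in(0,1/2)$ be its first zero. The first assertion of Theorem \ref{thcubic} now follows from Theorem \ref{thmain}.

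At $\theta_*$ we have $z_\dagger<1$, since otherwise $h(z)<z$ on $(0,1)$. For $\theta$ near $\theta_*$, let $b_\dagger=h(z_\dagger+0)$, so that $a_\dagger<z_\dagger<b_\dagger<1$. Then $\zeta$ equals $\zeta_-$ on $[0,a_\dagger]$, $z_\dagger$ on $[a_\dagger,b_\dagger]$ and $\zeta_+$ on $[b_\dagger,1]$. So $\I$ is $\mathcal C^1$, with $d\I/d\theta=-\int_0^1\partial_\theta\zeta<0$. It remains to prove that $c_\infty$ is comparable to $\I^{3/2}$.

All constants below are uniform for $\theta\le\theta_*$ close to $\theta_*$. Fix $a_1\in(a_\dagger,\beta)$ independent of $\theta$. We have $\Gamma_a'=\pi(\Gamma_a)$, where $\pi(s)=\sqrt{-2F(s)/d}$ is smooth and comparable to $s$ on $[0,a_1]$. Hence $\partial_a\Gamma_a=\pi(\Gamma_a)/\pi(a)=\exp(-\int_y^0\pi'(\Gamma_a))$. The same computation applies to $\Gamma_b^+$. So there are $K,C$ such that
\begin{equation}\label{dGamma}
e^{Ky}\le\partial_a\Gamma_a\le C\quad(0\le a\le a_1),\qquad e^{Ky}\le\partial_b\Gamma_b^+\le C\quad(b_\dagger\le b\le1).
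\end{equation}
Both bounds on $c_\infty$ express the same fact: under a road at level $z_\dagger+\rho$, the field needs a time of order $\rho^{-1/2}$ to get past $\Gamma_{a_\dagger}$.

\subsection{Upper bound}

Let $\rho=\I/(b_\dagger-z_\dagger)$, a small positive number. Consider
$$\overline v(t,y)=\Gamma_{a_\dagger+C_2\rho t}(y)+C_1\rho e^{Ky},\qquad0\le t\le\tau:=\rho^{-1/2}/C_2 .$$
Since $\zeta_-\ge z_\dagger-C\rho$ on $[a_\dagger,a_\dagger+\sqrt\rho]$, its Robin datum is at least $z_\dagger+\rho$ if $C_1$ is large. With $C_2=(dK^2+M)C_1$, \eqref{dGamma} shows that $\overline v$ is a supersolution of \eqref{oned} for $z=z_\dagger+\rho$. Moreover $\overline v(t,0)\le a_\dagger+\sqrt\rho+C_1\rho<z_\dagger$.

Set $H=z_\dagger$ on $J=(z_\dagger,z_\dagger+\rho]$ and $H=h$ elsewhere. This function is non-decreasing. The function $g=H-z$ is negative on $(0,z_\dagger+\rho]$ and positive on $(z_\dagger+\rho,1)$, and
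$$G(1)\le\I-\rho(b_\dagger-z_\dagger)=0 .$$
So Lemma \ref{road} applies. Let $p_*=\sqrt{-2\mu G(z_\dagger)}$, which is bounded from below. Take
$$c=\gamma\sqrt D,\qquad\gamma=\frac{2\rho}{p_*\tau}\le C\rho^{3/2},$$
and let $D\to+\infty$ with $\rho$ fixed. By \eqref{slope}, $\sup W'\to0$, and $W'\ge p_*/\sqrt D$ where $z\in J$.

We check the hypothesis of Lemma \ref{close}. By Lemma \ref{tangent}, we only have to show that $v(t_0,x_0,0)\le z_\dagger$ when $\xi_0=x_0+ct_0$ satisfies $z(\xi_0)\in J$. Note that $\xi_0\to-\infty$ as $D\to+\infty$. On the interval $\{z\in J\}$, $W$ increases by $\rho+o(1)$. The length of this interval is therefore at most $(\frac12+o(1))c\tau$.

Fix $R>0$, let $t_1=\max(0,t_0-\tau)$, and consider $|x-x_0|\le R$ with $D$ large. If $t_1>0$, then $z(x+ct_1)\le z_\dagger$, so $v(t_1)\le\Gamma_{a_\dagger}+o(1)$ by Lemma \ref{tangent}. If $t_1=0$, then $v(t_1)=0$ for these $x$. For $t_1\le t\le t_0$ we have $\omega\le z_\dagger+\rho+o(1)$. The maximum principle gives
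$$v(t,x,y)\le\overline v(t-t_1,y)+e^{(M+d)(t-t_1)}\Big(o(1)+\frac{\cosh(x-x_0)}{\cosh R}\Big),$$
where $o(1)$ is uniform in $v,t_0,x_0$. Taking $R$ and then $D$ large, we obtain $v(t_0,x_0,0)\le z_\dagger$. Hence $c(D)\le\gamma\sqrt D$ for large $D$, and $c_\infty\le C\I^{3/2}$.

\subsection{Lower bound}

\begin{lem}\label{relax}
There is $C$ such that $v^{z+\delta}(C\delta^{-1/2},0)\ge h(z)-\delta$ for all small $\delta>0$ and all $z\in[0,1-\delta]$.
\end{lem}

Granting this, we have $\int_0^1v^z(T,0)dz-1/2\ge\I-2\delta$ for $T=C\delta^{-1/2}$. Take $\delta=\I/4$. Since $c_\infty$ is bounded, Proposition \ref{lower} gives $\I\le C\I^{-1/2}c_\infty$, which ends the proof of Theorem \ref{thcubic}.

\begin{proof}[Proof of Lemma \ref{relax}]
Choose $s_0>0$ and $m_0\in(0,1)$ with $f'\le-m_0$ outside $(s_0,1-s_0)$. Choose $Y$ such that $\Gamma_{a_1}\le s_0$ and $\Gamma^+_{b_\dagger}\ge1-s_0$ on $y\le-Y$. Let
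$$\chi(y)=\cosh\big(K'(y+Y)^+\big)-2 .$$
For large $K'$ we have $\chi(0)\ge0$ and
\begin{equation}\label{chi}
d\chi''(y)+f'(s)\chi(y)\ge m_0
\end{equation}
whenever $y>-Y$ and $s\in[-1,2]$, or $y<-Y$ and $s\notin(s_0,1-s_0)$. Write $\hat z=z+\delta$.

\emph{Step 1: along the lower branch.} For a small constant $\nu>0$, let
$$S(t,y)=\Gamma_{a(t)}(y)+\e(t)\chi(y),\qquad\e=\nu\big(\hat z-\zeta_-(a)\big),\qquad a'=\nu\e,\quad a(0)=0 .$$
Then $\e>0$. As long as $a\le a_1$, we have $|\e'|\le C\nu^2\e$, so \eqref{dGamma} and \eqref{chi} give
$$\partial_tS-d\partial_{yy}S-f(S)\le(C\nu-m_0)\e\le0 .$$
The Robin datum of $S$ is at most $\zeta_-(a)+C\e\le\hat z$. Since $f(v)\ge-Cv$, we have $v^{\hat z}(1,\cdot)\ge\hat z/C$ on $[-Y,0]$, so $v^{\hat z}(1,\cdot)\ge\nu\hat z\chi=S(0,\cdot)$. Hence $v^{\hat z}(1+t,\cdot)\ge S(t,\cdot)$, and in particular $v^{\hat z}(1+t,0)\ge a(t)$.

If $z\le z_\dagger$, uniform concavity gives $\hat z-\zeta_-(a)\ge\delta+(h(z)-a)^2/C$ for $a\le h(z)$. So $a$ reaches $h(z)$ within a time $C\delta^{-1/2}$, and we are done.

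If $z>z_\dagger$, then $\hat z-\zeta_-(a)\ge\delta+(a-a_\dagger)^2/C$. So within a time $C\delta^{-1/2}$, $v^{\hat z}$ is above the compactly supported stationary subsolution
$$S_1=\big(\Gamma_{a_1}+\nu(\hat z-\zeta_-(a_1))\chi\big)^+ .$$

\emph{Step 2: the jump.} For any $\hat z\in[z_\dagger,1]$, let $\tilde v$ solve \eqref{oned} with Robin datum $\hat z$ and initial datum $S_1$. It increases to a $1$-stable profile $q$ with $q(0)\ge a_1$. Since $\zeta_-<z_\dagger$ on $[a_1,\beta]$, we have $q=\Gamma_b^+$ with $b\ge b_\dagger$ and $\zeta_+(b)=\hat z$. Let $e=q-\tilde v\ge0$. Since $b=h(\hat z)\ge h(z)$ in the case left by Step 1, it suffices to prove that $e(t,0)\le Ce^{-t/C}$.

By Dini's theorem, $e\to0$ locally uniformly in $y$, uniformly in $\hat z$ and $\theta$. Fix a small $\eta>0$. Let $U$ be given by (b) for the reaction with parameter $\theta_*$, with $\alpha\ge1-\eta$. There are $Y_1$ and $T_1$ such that, for $t\ge T_1$, $e\le\eta$ on $[-Y_1,0]$ and $\tilde v\ge\alpha$ on $[-Y_1-r_0,-Y_1]$. By comparison, $\tilde v\ge U(-y-Y_1-c'(t-T_1))$ on $y\le-Y_1$. Hence $e(t,y)\le\eta$ on $[-c't/2,0]$ for all $t\ge2T_1$.

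\emph{Step 3: relaxation on the upper branch.} The function $\partial_b\Gamma^+_b$ solves the linearised equation, with Robin datum $\zeta_+'(b)\ge1$. Let $\psi=\partial_b\Gamma_b^+-\e_0\chi$ with $\e_0>0$ small. By \eqref{dGamma} and \eqref{chi}, $\psi$ lies between two positive constants, has a bounded derivative, and
$$-d\psi''-f'(q)\psi\ge\e_0m_0,\qquad d\psi'(0)+\psi(0)\ge0 .$$
Let $t_2\ge2T_1$ and $\ell=c't_2/2$. For $t\ge t_2$ and $-\ell<y<0$ we have $\partial_te-d\partial_{yy}e\le(f'(q)+C\eta)e$. If $\eta$ and $\lambda>0$ are small compared with $\e_0m_0$, the maximum principle gives
$$e(t,y)\le C\psi(y)\big(e^{-\lambda(t-t_2)}+e^{-\lambda\ell}\cosh(\lambda y)\big).$$
At $t=2t_2$ and $y=0$ this is the required estimate.
\end{proof}

\end{document}
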